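\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Ter}{\operatorname{Ter}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title{An Exact Enumeration of Markov Equivalence Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two directed acyclic graphs (DAGs) are Markov equivalent when they define the
same Bayesian network model. DAGs were counted by Robinson in the 1970s, but
no comparable formula has been available for their equivalence classes.
Gillispie and Perlman (2001) counted the classes by computer up to ten
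vertices, and Schmid and Sly (2022) proved that the ratio of classes to DAGs
has a positive limit.

We extend the dissymmetry theorem from trees to Markov equivalence classes,
and obtain a one-line recurrence that counts the classes in polynomial time.
It gives a convergent series for the limiting ratio, which is about
$0.26713$, and the rate of convergence. We also count unlabeled classes, prove
that the number of edges is asymptotically normal, and generate uniform
classes with a given number of edges in polynomial time.
\end{abstract}

\section*{Introduction}

A DAG on $n$ labeled vertices encodes a set of conditional independence
relations between $n$ random variables. Different DAGs may encode the same
relations, and are then called \emph{Markov equivalent}. The number $a_n$ of
equivalence classes is thus the number of distinct Bayesian network models on
$n$ variables. The number $d_n$ of DAGs has been known since the work of
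Robinson~\cite{Ro73} and Stanley~\cite{St73}:
\begin{equation}\label{eq:robinson}
  d_n=\sum_{k=1}^n(-1)^{k+1}\binom nk\,2^{k(n-k)}\,d_{n-k},\qquad d_0=1.
\end{equation}
The problem of determining $a_n$, and of comparing it with $d_n$, goes back at
least to Andersson, Madigan and Perlman~\cite{AMP97}.

Gillispie and Perlman~\cite{GP01} found $a_n$ for $n\leqslant10$ by exhaustive
generation. Their data suggested that $a_n/d_n$ tends to about $0.267$, and
that the number of edges of a class is asymptotically Gaussian. Steinsky
counted the classes that consist of one DAG~\cite{Ste03}. He later gave
recurrences for all classes~\cite{Ste13}, but these carry a number of cliques
as a parameter, and this number can be exponential in $n$. For larger $n$ the
ratio has been estimated by simulation~\cite{Pe07}. Schmid and
Sly~\cite{SS22} proved, by probabilistic methods, that it has a positive
limit. The size of a \emph{given} class can be computed in polynomial
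time~\cite{WBL21}. To our knowledge, no analogue of~\eqref{eq:robinson}, and
no polynomial-time algorithm, has been known for the number of classes.

Random generation raises the same difficulty. By~\cite{SS22,WBL21}, a uniform
class can be obtained by rejection from a uniform DAG, but these results give
no such guarantee for the sparse classes used in applications. He, Jia and
Yu~\cite{HJY13} proposed a Markov chain for sparse classes, and Bernstein and
Tetali~\cite{BT17} showed that natural chains on classes can mix exponentially
slowly.

\subsection*{This paper.}

We extend one of the tools with which Chauve, Fusy and Lumbroso~\cite{CFL16} enumerated
distance-hereditary graphs. They turn a decomposition theorem into a grammar
for rooted objects, remove the root with the dissymmetry theorem for
trees~\cite{BLL98,Ot48}, and read the asymptotics from the resulting
functional equation.

The link with our problem is that a DAG can be viewed as a \emph{rooting} of
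its class. Indeed, the $n$ ways to orient a tree away from one of its vertices
form exactly one class. The dissymmetry theorem counts this class once, as $n$
rootings at a vertex minus $n-1$ rootings at an edge. We prove an identity of
this kind for every class. The objects in it are built from layers of cliques
with freely chosen parents, and are easy to count.

\subsection*{Main results.}

The grammar and the dissymmetry theorem are Theorems~\ref{thm:grammar}
and~\ref{thm:dissymmetry}. We state here their two principal consequences.
Let $T_k(x)=\sum_j\stir kj x^j$ be the Touchard polynomial, where $\stir kj$
is the number of partitions of a $k$-set into $j$ blocks.

\begin{corollary}[Enumeration of labeled Markov equivalence classes]
\label{cor:labeled}
We have $a_0=1$ and, for $n\geqslant1$,
\begin{equation}\label{eq:main}
  a_n=\sum_{k=1}^n(-1)^{k+1}\binom nk\,T_k(2^{n-k})\,a_{n-k}.
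\end{equation}
From $n=1$, the sequence begins
\[
  1,\ 2,\ 11,\ 185,\ 8782,\ 1067825,\ 312510571,\ 212133402500,\ \ldots
\]
Moreover $a_n/d_n=\kappa+\kappa'\,2^{-n}+O\big((2/5)^n\big)$, where
$\kappa\approx0.26713$ and $\kappa'\approx0.872$ are given
by~\eqref{eq:kappa}.
\end{corollary}

\begin{corollary}[Enumeration of unlabeled Markov equivalence classes]
\label{cor:unlabeled}
The number $\tilde a_n$ of classes up to isomorphism can be computed in time
$e^{O(\sqrt n)}$. The sequence begins
\[
  1,\ 2,\ 5,\ 20,\ 142,\ 2201,\ \ldots
\]
and $\tilde a_n\sim a_n/n!\sim c\,2^{\binom n2}\omega^{-n}$, with
$c\approx0.46509$ and $\omega\approx1.48808$.
\end{corollary}

The recurrence can be refined by the number of edges and the maximum in-degree
(Theorem~\ref{thm:refined}). This leads to the Gaussian law suggested
in~\cite{GP01} (Theorem~\ref{thm:edges}), and to an exact polynomial-time
sampler under both constraints (Theorem~\ref{thm:sampler}). Values introduced
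by $\approx$ are numerical evaluations of explicit series, and no proof
depends on them.

\section{Definitions and Preliminaries}

For a vertex $v$ of a DAG, $\pa(v)$ is the set of its parents. A \emph{sink}
is a vertex with no outgoing arc. The \emph{skeleton} of a DAG is its
underlying undirected graph. Adjacency always refers to the skeleton, and
$N[v]$ is the set formed by $v$ and its neighbours.

\subsection{Markov equivalence.}\label{subsec:markov}

A \emph{v-structure} is a pair of arcs $a\to v\leftarrow b$ in which $a$ and
$b$ are distinct and nonadjacent. We call $v$ its \emph{head} and $a,b$ its
\emph{tails}. An arc $u\to v$ is \emph{covered} if $\pa(v)=\pa(u)\cup\{u\}$.

\begin{theorem*}[Verma and Pearl~\cite{VP90}; Chickering~\cite{Ch95}]
For two DAGs on the same vertex set, the following are equivalent:
\begin{enumerate}
\item[(a)] they are Markov equivalent;
\item[(b)] they have the same skeleton and the same v-structures;
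\item[(c)] one is obtained from the other by successive reversals of covered
arcs.
\end{enumerate}
\end{theorem*}

We therefore identify a \emph{class} $\M$ on a vertex set $V$ with its
skeleton and its set of v-structures. There is one class on the empty set. For
$S\subseteq V$, deleting $S$ from any DAG of $\M$ gives a DAG in a
well-defined class $\M-S$. Its edges and v-structures are those of $\M$ that
avoid $S$.

Reversing a covered arc exchanges the in-degrees of its ends. So all DAGs of a
class have the same maximum in-degree, which we call the \emph{in-degree} of
the class. Likewise, for any positive function $f$ on the subsets of $V$, the
weight
\begin{equation}\label{eq:weight}
  w(\M)=\prod_{v}\frac{f(\pa(v)\cup\{v\})}{f(\pa(v))}
\end{equation}
does not depend on the DAG chosen in $\M$. Indeed, the two ends of a covered
arc $u\to v$ with $\pa(u)=Q$ contribute $f(Q\cup\{u,v\})/f(Q)$, both before
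and after the reversal.

\subsection{Terminal vertices.}

Recurrence~\eqref{eq:robinson} is proved by removing sinks. A class has no
sinks of its own, so we use the following notion. It is essentially the one by
which Dor and Tarsi~\cite{DT92} extend a partially directed graph to a DAG.

\begin{definition}
A vertex $v$ of a class $\M$ is \emph{terminal} if
\begin{enumerate}
\item[(T1)] $v$ is not a tail of any v-structure;
\item[(T2)] $a\to v\leftarrow b$ is a v-structure whenever $a,b$ are distinct
nonadjacent neighbours of $v$.
\end{enumerate}
The set of terminal vertices is denoted by $\Ter(\M)$.
\end{definition}

A sink of any DAG of $\M$ is terminal, so $\Ter(\M)\neq\emptyset$ when
$V\neq\emptyset$. Two sinks are never adjacent. Two terminal vertices can be,
but only as twins.

\begin{lemma}\label{lem:twins}
If $u$ and $v$ are adjacent terminal vertices, then $N[u]=N[v]$.
\end{lemma}

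\begin{proof}
Suppose that $b\in N[v]\setminus N[u]$. Then $u\to v\leftarrow b$ is a
v-structure by (T2) for $v$, which contradicts (T1) for $u$. The other
inclusion is symmetric.
\end{proof}

\begin{remark}
A class without v-structures is a chordal graph, and its terminal vertices are
the simplicial vertices. H\'ebert-Johnson, Lokshtanov and
Vigoda~\cite{HLV23} count and sample labeled chordal graphs by removing these
vertices in rounds.
\end{remark}

\section{Labeled Classes}

\subsection{Grammar from the terminal vertices.}

\begin{definition}
Let $S$ and $U$ be disjoint sets. A \emph{layer} $\Lambda$ on $S$ over $U$ is
a partition of $S$ into nonempty \emph{blocks}, together with an arbitrary
\emph{parent set} $P_B\subseteq U$ for each block $B$.
\end{definition}

Let $\M'$ be a class on $U$ and $\Lambda$ a layer on $S$ over $U$. Choose a
DAG of $\M'$ and a linear order on each block. Give each $v\in B$ as parents
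the vertices of $P_B$ and the vertices that precede $v$ in $B$. The result is
a DAG on $U\cup S$ with the following two properties.
\begin{enumerate}
\item[(E1)] Its skeleton is that of $\M'$, together with a clique on each
block $B$ and all edges between $B$ and $P_B$.
\item[(E2)] Its v-structures are those of $\M'$, together with all
$a\to v\leftarrow b$ such that $v$ lies in a block $B$ and $a,b$ are distinct
nonadjacent vertices of $P_B$.
\end{enumerate}
For (E2), note that a parent of $v$ inside $B$ is adjacent to every other
parent of $v$. The class of this DAG is thus independent of the choices made.
We denote it by $\M'\oplus\Lambda$.

\begin{theorem}\label{thm:grammar}
Let $V$ be the disjoint union of $U$ and $S$. The map
$(\M',\Lambda)\mapsto\M'\oplus\Lambda$ is a bijection
\[
  \{\text{classes on }U\}\times\{\text{layers on $S$ over }U\}
  \ \longrightarrow\
  \{\text{classes $\M$ on $V$ with }S\subseteq\Ter(\M)\},
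\]
and it commutes with relabeling of the vertices.
\end{theorem}

\begin{proof}
Let $\M=\M'\oplus\Lambda$, and let $v$ lie in a block $B$. By (E2), all tails
lie in $U$, so $v$ satisfies (T1). By (E1), two nonadjacent neighbours of $v$
both lie in $P_B$, so (E2) gives (T2). Hence $S\subseteq\Ter(\M)$.

The map is injective. Indeed $\M'=\M-S$, the blocks are the connected
components of the skeleton induced on $S$, and $P_B$ is the set of neighbours
of $B$ in $U$.

For surjectivity, suppose that $S\subseteq\Ter(\M)$. By
Lemma~\ref{lem:twins}, all vertices in a component $B$ of the skeleton induced
on $S$ have the same closed neighbourhood. So $B$ is a clique, and its
vertices have a common set $P_B$ of neighbours in $U$. This defines a layer
$\Lambda$ such that $(\M-S)\oplus\Lambda$ has the skeleton of $\M$. By (T1), a
v-structure of $\M$ that meets $S$ has only its head in $S$, so it is of the
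second kind in (E2). By (T2), every configuration of that kind is a
v-structure of $\M$. Thus $\M=(\M-S)\oplus\Lambda$.

Finally, (E1) and (E2) do not refer to the labels.
\end{proof}

\subsection{Unrooting a class.}

We now define the objects that replace trees rooted at a vertex or at an edge.

\begin{definition}
A \emph{block DAG} $D$ on $V$ is a partition $\pi(D)$ of $V$ with a parent set
$P_B$ for each block $B$, such that, for some ordering of the blocks, each
$P_B$ is contained in the union of the blocks that precede $B$.
\end{definition}

In the language of graphical models, these are the chain graphs without flags
whose chain components are complete. Ordering each block as above turns $D$
into a DAG, whose skeleton and v-structures do not depend on the orders. We
call $D$ a \emph{rooting} of the class of this DAG. The rootings of $\M$ whose
blocks are singletons are the DAGs of $\M$.

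When a permutation $g$ acts on a finite set $X$, we write $c_g(X)$ for its
number of orbits.

\begin{theorem}[Dissymmetry theorem for Markov equivalence classes]
\label{thm:dissymmetry}
Let $\M$ be a class on $V$, and let $g$ be a permutation of $V$ that fixes
$\M$. Then
\[
  \chi_g(\M):=\sum_{\substack{D\text{ rooting of }\M\\ gD=D}}
  (-1)^{c_g(V)-c_g(\pi(D))}=1 .
\]
In particular, $a_n$ is the sum of $(-1)^{n-|\pi(D)|}$ over all block DAGs $D$
on $\{1,\dots,n\}$.
\end{theorem}

\begin{proof}
We use induction on $|V|$, the empty case being clear. Call a block of $D$ a
\emph{sink block} if it meets no parent set. If $V\ne\emptyset$ and $gD=D$,
the sink blocks form a nonempty $g$-invariant set. So the sum of
$(-1)^{c_g(F)+1}$, over the nonempty $g$-invariant families $F$ of sink
blocks, is $1$. We insert this sum in each term of $\chi_g(\M)$.

Let $S$ be the union of the blocks in $F$. The pair $(D,F)$ amounts to a
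$g$-invariant block DAG $D'$ on $V\setminus S$ and a $g$-invariant layer
$\Lambda$ on $S$ over $V\setminus S$. If $D'$ is a rooting of $\M'$, then $D$
is a rooting of $\M'\oplus\Lambda$. By Theorem~\ref{thm:grammar}, this class
is $\M$ exactly when $S\subseteq\Ter(\M)$, $\M'=\M-S$, and $\Lambda$ is the
layer determined by $\M$ and $S$. That layer is $g$-invariant whenever $S$ is.

The sign of $(D,F)$ is the sign of $D'$ multiplied by
\[
  (-1)^{c_g(F)+1}\,(-1)^{c_g(S)-c_g(F)}=(-1)^{c_g(S)+1}.
\]
Therefore
\begin{equation}\label{eq:peel}
  \chi_g(\M)=\sum_{\substack{\emptyset\neq S\subseteq\Ter(\M)\\ gS=S}}
  (-1)^{c_g(S)+1}\,\chi_g(\M-S).
\end{equation}
By induction each $\chi_g(\M-S)$ equals $1$. Since $\Ter(\M)$ is nonempty and
$g$-invariant, the sum equals $1$.
\end{proof}

\begin{remark}
Suppose that the skeleton is a tree and that there is no v-structure. The
rootings are then the orientations away from a vertex or away from an edge.
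For $g$ the identity, the theorem reads $n-(n-1)=1$. Averaged over all
automorphisms $g$, it is Otter's identity~\cite{Ot48}, the counting form of
the dissymmetry theorem used in~\cite{CFL16}.
\end{remark}

\subsection{From the dissymmetry theorem to recurrences.}

To compute, we use the theorem one layer at a time, in the
form~\eqref{eq:peel} with every $\chi_g$ replaced by $1$. In this form it is
an inclusion--exclusion over terminal vertices, and it plays the role that the
inclusion--exclusion over sinks plays for~\eqref{eq:robinson}.

Fix $\Delta\in\{0,1,\dots,\infty\}$. Let $a_n(y)$ be the polynomial counting
the classes on $\{1,\dots,n\}$ of in-degree at most $\Delta$, with $y$ marking
edges. Define polynomials in $y$ by
\[
  h_s(r)=y^{\binom s2}\sum_{0\leqslant p\leqslant\Delta+1-s}\binom rp y^{sp},
  \qquad
  \sum_{k\geqslant0}L_k(r)\frac{z^k}{k!}
  =\exp\Big(\sum_{s\geqslant1}h_s(r)\frac{z^s}{s!}\Big).
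\]

\begin{theorem}\label{thm:refined}
We have $a_0(y)=1$ and, for $n\geqslant1$,
\begin{equation}\label{eq:refined}
  a_n(y)=\sum_{k=1}^n(-1)^{k+1}\binom nk\,L_k(n-k)\,a_{n-k}(y).
\end{equation}
The polynomial $a_n(y)$ can be computed in time polynomial in $n$, uniformly
in $\Delta$.
\end{theorem}

\begin{proof}
A block of size $s$ with $p$ parents adds $\binom s2+sp$ edges, and its last
vertex has in-degree $s+p-1$. So $\M'\oplus\Lambda$ has in-degree at most
$\Delta$ exactly when $\M'$ does and every block satisfies
$s+p\leqslant\Delta+1$. A layer is a set of blocks, so $L_k(r)$ counts the
layers on a $k$-set over an $r$-set that meet this condition.

Take $g$ to be the identity in~\eqref{eq:peel}. Multiply by $y^{m}$, where $m$
is the number of edges of $\M$, and sum over the classes of in-degree at most
$\Delta$. By Theorem~\ref{thm:grammar}, a given $k$-set $S$ contributes
$(-1)^{k+1}L_k(n-k)\,a_{n-k}(y)$. This is~\eqref{eq:refined}.

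The $L_k(r)$ satisfy $L_k(r)=\sum_{s=1}^k\binom{k-1}{s-1}h_s(r)L_{k-s}(r)$.
All the polynomials involved have degree $O(n^2)$ and coefficients of $O(n^2)$
bits, and $O(n^3)$ operations on them suffice.
\end{proof}

For $\Delta=\infty$ and $y=1$ we have $h_s(r)=2^r$, hence $L_k(r)=T_k(2^r)$.
This proves~\eqref{eq:main}. As an identity of formal power series, it reads
\[
  \sum_{n\geqslant0}a_n\frac{z^n}{n!}\exp\big(2^n(e^{-z}-1)\big)=1 .
\]

The same argument applies to the weights~\eqref{eq:weight}, which include the
usual marginal likelihoods of Bayesian networks~\cite{HGC95}. Their sum over
all classes normalizes the posterior distribution when all classes are equally
likely a priori. It can be computed within the exponential bound that Tian and
He~\cite{TH09} obtained for sums over DAGs.

\begin{corollary}[Weighted enumeration]
Given the values of $f$ on the subsets of an $n$-set $V$, the sum of $w(\M)$
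over all classes on $V$ can be computed with $3^nn^{O(1)}$ arithmetic
operations.
\end{corollary}

\begin{proof}
The product~\eqref{eq:weight} telescopes along each block, so
$w(\M'\oplus\Lambda)=w(\M')\prod_Bf(B\cup P_B)/f(P_B)$. Let $Z(W)$ be the
total weight of the classes on $W\subseteq V$, and put
$h(B,U)=\sum_{P\subseteq U}f(B\cup P)/f(P)$. As above, for $W\ne\emptyset$,
\[
  Z(W)=\sum_{\emptyset\ne S\subseteq W}(-1)^{|S|+1}Z(W\setminus S)
  \sum_{\pi\text{ partition of }S}\ \prod_{B\in\pi}h(B,W\setminus S).
\]
Subset sums and subset convolutions over a $t$-set take $2^tt^{O(1)}$
operations~\cite{BHKK07}. For each $B$, the former give all $h(B,U)$ with
$U\subseteq V\setminus B$. For each $U$, at most $n$ of the latter give the
inner sums for all $S\subseteq V\setminus U$. Finally, there are $3^n$ pairs
of disjoint subsets of $V$.
\end{proof}

\section{Unlabeled Classes}

As Robinson did for unlabeled DAGs~\cite{Ro77}, we count the objects fixed by
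each permutation. We write a cycle type as
$\lambda=(\lambda_1,\lambda_2,\dots)$, where $\lambda_i$ is the number of
cycles of length $i$, and we compare cycle types coordinatewise. Let
$F_\lambda$ be the number of classes fixed by a permutation of type $\lambda$.
For each type $\nu$, define numbers $E(\mu,\nu)$ by
\begin{equation}\label{eq:E}
  \sum_\mu E(\mu,\nu)\prod_i\frac{x_i^{\mu_i}}{\mu_i!}
  =\exp\Bigg(\sum_{\ell\geqslant1}
  \frac{2^{\sum_i\nu_i\gcd(i,\ell)}}{\ell}
  \Big(e^{\ell(x_\ell+x_{2\ell}+x_{3\ell}+\cdots)}-1\Big)\Bigg).
\end{equation}

\begin{theorem}\label{thm:unlabeled}
We have $F_0=1$ and, for $\lambda\neq0$,
\[
  F_\lambda=\sum_{0\neq\mu\leqslant\lambda}(-1)^{1+\sum_i\mu_i}
  \prod_i\binom{\lambda_i}{\mu_i}\;E(\mu,\lambda-\mu)\,F_{\lambda-\mu}.
\]
The number of unlabeled classes is
$\tilde a_n=\sum_{\lambda}F_\lambda/\prod_i(i^{\lambda_i}\lambda_i!)$, where
the sum is over the types with $\sum_ii\lambda_i=n$.
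\end{theorem}

\begin{proof}
Let $g$ have type $\mu$ on $S$ and type $\nu$ on $U$. We first show that
$E(\mu,\nu)$ is the number of $g$-invariant layers on $S$ over $U$.

Such a layer is a set of orbits of blocks. An orbit of $\ell$ blocks covers
$j\geqslant1$ cycles of $g$, each of length divisible by $\ell$. Given these
cycles, the orbit is a map from their union to $\mathbb Z/\ell\mathbb Z$ that
turns $g$ into the addition of $1$, taken up to translation. There are
$\ell^{j-1}$ choices. The parent set of one block determines those of the
others, and it can be any subset of $U$ invariant under $g^\ell$. This
permutation has $\sum_i\nu_i\gcd(i,\ell)$ cycles on $U$. Now regard the cycles
of $g$ on $S$ as labeled atoms, with $x_i$ marking those of length $i$. The
argument of the outer exponential in~\eqref{eq:E} is the generating function
of one orbit, which proves the claim.

Sum~\eqref{eq:peel} over the classes fixed by a permutation $g$ of type
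$\lambda$. There are $\prod_i\binom{\lambda_i}{\mu_i}$ invariant sets $S$ on
which $g$ has type $\mu$. By Theorem~\ref{thm:grammar}, each consists of
terminal vertices in exactly $E(\mu,\lambda-\mu)F_{\lambda-\mu}$ of the fixed
classes. This gives the recurrence. The last formula is Burnside's lemma.
\end{proof}

There are $e^{O(\sqrt n)}$ cycle types on at most $n$ points. So the
series~\eqref{eq:E}, truncated to these types, and the recurrence can be
evaluated in time $e^{O(\sqrt n)}$, as claimed in
Corollary~\ref{cor:unlabeled}.

\section{Asymptotics}

In this section $\Delta=\infty$. We turn the recurrence into a functional
equation in which the unknown series also appears at smaller arguments. As
with the P\'olya terms in~\cite{CFL16}, these occurrences are analytic at the
dominant singularity. A combinatorial lower bound then shows that the
singularity does not cancel.

\subsection{The case of labeled classes.}

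Define
\[
  A(z)=\sum_{n\geqslant0}\frac{a_nz^n}{n!\,2^{\binom n2}},
  \qquad
  \varphi_j(z)=\sum_{k\geqslant j}\stir{k}{k-j}
  \frac{(-z)^k}{k!\,2^{\binom k2}},
  \qquad \varphi=\varphi_0 .
\]
A $k$-set has at most $k!$ partitions, so $\sum_j|\varphi_j(z)|$ converges
uniformly on every disc.

\begin{lemma}\label{lem:zero}
The function $\varphi$ has exactly one zero $\omega$ in $|z|\leqslant15/4$.
This zero is simple, and $5/4<\omega<3/2$.
\end{lemma}

\begin{proof}
The terms of degree at most $3$ add up to $-((z-4)^3+16)/48$. This cubic has
the root $4-16^{1/3}\in(1.48,1.49)$ and two roots of modulus greater than
$5.6$. On $|z|=15/4$ its modulus is therefore greater than
$2.26\cdot1.85^2/48>0.16$. The moduli of the remaining terms add up to less
than $0.14$ there. We conclude by Rouch\'e's theorem and the inequalities
$\varphi(5/4)>0>\varphi(3/2)$.
\end{proof}

Recurrence~\eqref{eq:robinson} says that
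$\sum_nd_nz^n/(n!\,2^{\binom n2})=1/\varphi(z)$. With
$C=-1/(\omega\varphi'(\omega))\approx1.74106$, this gives the classical
estimate~\cite{Ro73,St73}
\begin{equation}\label{eq:dn}
  d_n=n!\,2^{\binom n2}\Big(C\omega^{-n}+O\big((4/15)^n\big)\Big).
\end{equation}
Since $a_n\leqslant d_n$, the series $A(z)$ converges for $|z|<\omega$.

\begin{theorem}\label{thm:ratio}
We have $a_n/d_n=\kappa+\kappa'2^{-n}+O\big((2/5)^n\big)$, where
\begin{equation}\label{eq:kappa}
  \kappa=1-\sum_{j\geqslant1}\varphi_j(\omega)\,A(\omega/2^j)>0,
  \qquad
  \kappa'=-\kappa\,\frac{\varphi_1(2\omega)}{\varphi(2\omega)}.
\end{equation}
\end{theorem}

\begin{proof}
We have $T_k(2^r)=2^{kr}\sum_j\stir k{k-j}2^{-jr}$ and
$\binom{k+r}2=\binom k2+kr+\binom r2$. Dividing~\eqref{eq:main} by
$n!\,2^{\binom n2}$ therefore gives
\begin{equation}\label{eq:functional}
  \varphi(z)A(z)=H(z),\qquad\text{where}\quad
  H(z)=1-\sum_{j\geqslant1}\varphi_j(z)\,A(z/2^j).
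\end{equation}
The function $H$ is analytic for $|z|<2\omega$. So $A=H/\varphi$ is
meromorphic in this disc. Its only possible pole there is $\omega$, with
principal part $C\kappa/(1-z/\omega)$.

Returning to~\eqref{eq:functional}, we see that $H$ is meromorphic for
$|z|<4\omega$. Its only possible pole is $2\omega$, which comes from the term
$j=1$. Now $2\omega<15/4<4\omega$. So the only other possible pole of $A$ in
$|z|\leqslant15/4$ is $2\omega$, with principal part
$C\kappa'/(1-z/(2\omega))$. Hence
\[
  a_n=n!\,2^{\binom n2}\Big(C\kappa\,\omega^{-n}+C\kappa'(2\omega)^{-n}
  +O\big((4/15)^n\big)\Big).
\]
Dividing by~\eqref{eq:dn} gives the expansion, because $4\omega/15<2/5$.

It remains to exclude $\kappa=0$, which would force $\kappa'=0$ and
$a_n/d_n=O((2/5)^n)$. Order the vertices as $v_1,\dots,v_n$. Give $v_1$ and
$v_2$ no parents, and put $\pa(v_3)=\{v_1,v_2\}$. For $j\geqslant4$, let
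$\pa(v_j)$ be any subset of $\{v_1,\dots,v_{j-1}\}$ that contains $v_{j-1}$
and differs from $\pa(v_{j-1})\cup\{v_{j-1}\}$. The arcs into $v_3$ are not
covered. For $j\geqslant4$, a covered arc into $v_j$ would have to start at
$v_{j-1}$, and we have ruled this out. By Chickering's theorem, each of these
DAGs is alone in its class. Each arises from at most two orderings, so
\[
  a_n\geqslant\frac{n!}2\prod_{j=4}^n(2^{j-2}-1)
  =\Omega\big(n!\,2^{\binom n2}\,2^{-n}\big).
\]
Thus $a_n/d_n=\Omega((\omega/2)^n)$. As $\omega/2>2/5$, we get $\kappa>0$.
\end{proof}

This completes the proof of Corollary~\ref{cor:labeled}. In particular, the
average number of DAGs in a class tends to $1/\kappa\approx3.7435$.

\subsection{Unlabeled classes.}

Let $g$ move exactly $s\geqslant2$ of the $n$ vertices. It fixes at most
$\binom{n-s}2+s/2$ unordered pairs, so it has at most
$\binom n2-\frac s2(n-1-\frac s2)$ orbits on pairs. A class fixed by $g$ has a
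$g$-invariant skeleton, and a graph is the skeleton of at most $n!$ DAGs. At
most $n^s$ permutations move $s$ vertices. Burnside's lemma therefore gives
\[
  0\leqslant\tilde a_n-\frac{a_n}{n!}\leqslant
  2^{\binom n2}\sum_{s=2}^nn^s\,2^{-\frac s2(n-1-\frac s2)}
  =O\big(2^{\binom n2}\,n^2\,2^{-n}\big).
\]
In the last step, the terms $s=2,3,4$ are bounded directly, and the others by
$(n2^{-(n-2)/4})^s$. Since $\omega<2$, we obtain $\tilde a_n\sim a_n/n!$. This
completes the proof of Corollary~\ref{cor:unlabeled}, with $c=C\kappa$.

\subsection{The number of edges.}

DAGs were counted asymptotically by edges by Bender, Richmond, Robinson and
Wormald~\cite{BRRW86}. Theorem~\ref{thm:refined} makes the same parameter
accessible for classes.

\begin{theorem}\label{thm:edges}
The number $X_n$ of edges of a uniform class on $\{1,\dots,n\}$ is
asymptotically normal, with
\[
  \mathbb E X_n=\tfrac12\tbinom n2+\beta n+O(1),\qquad
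  \operatorname{Var}X_n=\tfrac18n^2+O(n),\qquad
  \beta=\tfrac12C\varphi_1(\omega)\approx0.3188 .
\]
\end{theorem}

\begin{proof}
Let $y$ lie in a small complex disc around $1$, and put $q=1+y$. Define
\[
  A(z,y)=\sum_n\frac{a_n(y)z^n}{n!\,q^{\binom n2}}=\sum_nb_n(y)z^n,
  \qquad
  \varphi(z,y)=\sum_k\frac{(-z)^k}{k!\,q^{\binom k2}} .
\]
For a partition $\pi$ of $\{1,\dots,k\}$, put
$e(\pi)=\sum_B\binom{|B|}2$ and $\theta_\pi=\prod_B(1+y^{|B|})/q^{|B|}$. Since
$h_s(r)=y^{\binom s2}(1+y^s)^r$, recurrence~\eqref{eq:refined} becomes
\[
  \varphi(z,y)A(z,y)=H(z,y),\qquad
  H(z,y)=1-\sum_{k\geqslant2}\frac{(-z)^k}{k!\,q^{\binom k2}}
  \sum_{\pi}y^{e(\pi)}A(\theta_\pi z,y),
\]
where $\pi$ ranges over the partitions with a block of size at least $2$.

If the disc is small enough, then $|\theta_\pi|\leqslant3/5$ for these
partitions, and $|y^{e(\pi)}q^{-\binom k2}|\leqslant(3/5)^{\binom k2}$ for all
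partitions. By Lemma~\ref{lem:zero}, we may also assume that
$\varphi(\cdot,y)$ has a single zero $\omega(y)$ in $|z|\leqslant2$. This zero
is simple, analytic in $y$, and satisfies $5/4<|\omega(y)|<3/2$.

The recurrence gives $|b_n(y)|\leqslant\sum_{r<n}|b_r(y)|$, so $A$ is analytic
in $(z,y)$ for $|z|<1/2$. If $A$ is analytic for $|z|<\rho$, then $H$ is
analytic for $|z|<5\rho/3$, and $A=H/\varphi$ is analytic for
$|z|<\min(5\rho/3,5/4)$. Iterating, we find that $A$ is analytic for
$|z|<5/4$, and $H$ for $|z|<25/12$. Cauchy's formula on $|z|=2$ now gives
\[
  b_n(y)=K(y)\,\omega(y)^{-n}+O(2^{-n})
\]
uniformly near $y=1$, with $K$ analytic and $K(1)=C\kappa\neq0$. Hence,
uniformly for small complex $t$,
\[
  \log\mathbb E\,e^{tX_n}=\binom n2\log\frac{1+e^t}2
  +n\log\frac{\omega}{\omega(e^t)}+O(1).
\]
Cauchy's estimates give the stated mean and variance, with
$\beta=-\omega'(1)/\omega$. They also show that each higher cumulant is
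$O(n^2)$. These cumulants tend to $0$ after normalization, which proves
asymptotic normality. The value of $\beta$ follows from
$\partial_y\varphi(\omega,1)=-\varphi_1(\omega)/2$.
\end{proof}

\section{Random Generation}

As noted in~\cite{CFL16}, the subtractions in a dissymmetry formula prevent it
from being read directly as a sampler. We get around this by using the grammar
to count classes about which partial information is known.

The \emph{profile} of a class is the map $\tau$ with $\tau(u)=N[u]$ if $u$ is
terminal, and $\tau(u)=\bot$ otherwise.

\begin{lemma}\label{lem:profile}
Let $v$ be a terminal vertex of $\M$, with set of neighbours $P$. Let $\tau$
and $\tau'$ be the profiles of $\M$ and $\M-\{v\}$, and let $u\neq v$. If
$u\notin P$, then $\tau(u)=\tau'(u)$. If $u\in P$, then $\tau(u)=P\cup\{v\}$
when $\tau'(u)=P$, and $\tau(u)=\bot$ otherwise.
\end{lemma}

\begin{proof}
A v-structure that contains $v$ has head $v$ and both tails in $P$. So a
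vertex $u\notin P$ has the same neighbours, and lies in the same v-structures,
in the two classes.

Let $u\in P$. If $u$ is terminal in $\M$, then it is terminal in $\M-\{v\}$,
and Lemma~\ref{lem:twins} gives $\tau(u)=P\cup\{v\}$ and $\tau'(u)=P$.
Conversely, suppose that $\tau'(u)=P$. Then $u$ is adjacent to the rest of
$P$, so it is not a tail of a v-structure with head $v$. Also $v$ is adjacent
to all other neighbours of $u$, so (T2) for $u$ involves no new pair. Hence
$u$ is terminal in $\M$.
\end{proof}

A \emph{query} on $V$ consists of a set $P\subseteq V$ and, for each vertex
$u$, one condition of one of the following types:
\begin{enumerate}
\item[(a)] $\tau(u)=\bot$;
\item[(b)] $\tau(u)=N_u$, for a given set $N_u\subseteq V$;
\item[(c)] $\tau(u)\neq P$;
\item[(d)] $\tau(u)\ne\bot$ and $I\subseteq\tau(u)\subseteq J$, for given sets
$I,J\subseteq V$.
\end{enumerate}
At most one vertex may have type (d). The next lemma is proved in
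Appendix~\ref{app:queries}.

\begin{lemma}\label{lem:query}
The number of classes on $V$ that have $m$ edges, have in-degree at most
$\Delta$, and satisfy a given query can be computed in time polynomial in
$|V|$.
\end{lemma}

\begin{theorem}\label{thm:sampler}
Let $R$ be the number of classes on $\{1,\dots,n\}$ with $m$ edges and
in-degree at most $\Delta$. There is a bijection between $\{1,\dots,R\}$ and
these classes that can be computed, in both directions, in time polynomial in
$n$. In particular, if $R>0$, an exactly uniform such class can be generated
in expected polynomial time.
\end{theorem}

\begin{proof}
We determine an unknown class by a sequence of yes-or-no questions, keeping
what is known in the form of a query. At the start $P=\emptyset$ and all
vertices have type (c), which is no restriction.

Take the vertices $u$ of type (c) in increasing order. Ask whether
$\tau(u)=\bot$. If not, ask for each vertex in turn whether it belongs to
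$\tau(u)$. During these questions, our knowledge of $u$ is a condition of type
(d) together with $\tau(u)\ne P$. The classes that agree with it are counted
by the query of type (d), minus the query with $\tau(u)=P$ if
$I\subseteq P\subseteq J$. After these questions, $u$ has type (a) or (b).

Once the whole profile $\tau$ is known, let $v$ be the least terminal vertex,
and set $P=\tau(v)\setminus\{v\}$. Record the arcs from $P$ to $v$, delete
$v$, and subtract $|P|$ from $m$. The vertices outside $P$ keep their
conditions. A vertex $u\in P$ receives type (b) with $N_u=P$ if it was
terminal, and type (c) otherwise. By Theorem~\ref{thm:grammar} with $S=\{v\}$
and Lemma~\ref{lem:profile}, deletion of $v$ is a bijection from the classes
counted by the old query to those counted by the new one. We repeat until no
vertex is left. The recorded arcs then form a DAG of the unknown class.

The classes are thus the leaves of a decision tree of depth $O(n^3)$. By
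Lemma~\ref{lem:query}, the number of leaves below any node can be computed in
polynomial time. Numbering the leaves from left to right gives the bijection.
To sample, we draw a uniform integer in $\{1,\dots,R\}$.
\end{proof}

\section{Exhaustive Enumeration}

Exhaustive counts provide an independent check of the formulas. For instance,
\eqref{eq:main} gives
\begin{align*}
  a_4&=352-240+88-15=185,\\
  a_5&=14800-7920+2320-470+52=8782,\\
  a_6&=1686144-754800+156640-22680+2724-203=1067825 .
\end{align*}
The eight values in Corollary~\ref{cor:labeled} were evaluated in this way,
and they agree with those of Gillispie and Perlman~\cite{GP01}. For $\Delta=1$
the classes are the labeled forests, and Theorem~\ref{thm:refined} gives their
numbers $1,2,7,38$.

For $n=4$, Theorem~\ref{thm:unlabeled} gives $185$, $31$, $17$, $5$ and $3$
classes fixed by the identity, a transposition, a double transposition, a
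$3$-cycle and a $4$-cycle. Hence
\[
  \tilde a_4=(185+6\cdot31+3\cdot17+8\cdot5+6\cdot3)/24=20 .
\]

\section{Conclusion}

Viewing the DAGs of a Markov equivalence class as its rootings leads to a
dissymmetry theorem, and inclusion--exclusion over terminal vertices leads to exact counts, asymptotics and a
sampler. The outcome is that Robinson's recurrence counts classes instead of
DAGs once the power $x^k$, at $x=2^{n-k}$, is replaced by $T_k(x)$.

Theorem~\ref{thm:refined} counts sparse classes exactly, but we have not
derived their asymptotics when the number of edges is linear in $n$ or the
in-degree is bounded. It would also be interesting to know whether a similar
identity holds for ancestral graphs, which describe models with hidden
variables.

\begin{thebibliography}{99}\small

\bibitem{AMP97} S.~A. Andersson, D.~Madigan and M.~D. Perlman. A
characterization of Markov equivalence classes for acyclic digraphs.
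\emph{Ann. Statist.} 25 (1997), 505--541.

\bibitem{BRRW86} E.~A. Bender, L.~B. Richmond, R.~W. Robinson and N.~C.
Wormald. The asymptotic number of acyclic digraphs I. \emph{Combinatorica} 6
(1986), 15--22.

\bibitem{BLL98} F.~Bergeron, G.~Labelle and P.~Leroux. \emph{Combinatorial
Species and Tree-like Structures}. Cambridge University Press, 1998.

\bibitem{BT17} M.~Bernstein and P.~Tetali. On sampling graphical Markov
models. arXiv preprint, 2017.

\bibitem{BHKK07} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski and M.~Koivisto.
Fourier meets M\"obius: fast subset convolution. \emph{Proc. STOC}, 2007.

\bibitem{CFL16} C.~Chauve, \'E.~Fusy and J.~Lumbroso. An exact enumeration of
distance-hereditary graphs. arXiv:1608.01464, 2016.

\bibitem{Ch95} D.~M. Chickering. A transformational characterization of
equivalent Bayesian network structures. \emph{Proc. UAI}, 1995.

\bibitem{DT92} D.~Dor and M.~Tarsi. A simple algorithm to construct a
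consistent extension of a partially oriented graph. Technical Report R-185,
UCLA, 1992.

\bibitem{GP01} S.~B. Gillispie and M.~D. Perlman. Enumerating Markov
equivalence classes of acyclic digraph models. \emph{Proc. UAI}, 2001.

\bibitem{HJY13} Y.~He, J.~Jia and B.~Yu. Reversible MCMC on Markov equivalence
classes of sparse directed acyclic graphs. \emph{Ann. Statist.} 41 (2013),
1742--1779.

\bibitem{HLV23} \'U.~H\'ebert-Johnson, D.~Lokshtanov and E.~Vigoda. Counting
and sampling labeled chordal graphs in polynomial time. \emph{Proc. ESA},
2023.

\bibitem{HGC95} D.~Heckerman, D.~Geiger and D.~M. Chickering. Learning
Bayesian networks: the combination of knowledge and statistical data.
\emph{Machine Learning} 20 (1995), 197--243.

\bibitem{Ot48} R.~Otter. The number of trees. \emph{Ann. of Math.} 49 (1948),
583--599.

\bibitem{Pe07} J.~M. Pe\~na. Approximate counting of graphical models via
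MCMC. \emph{Proc. AISTATS}, 2007.

\bibitem{Ro73} R.~W. Robinson. Counting labeled acyclic digraphs. In \emph{New
Directions in the Theory of Graphs}, Academic Press, 1973.

\bibitem{Ro77} R.~W. Robinson. Counting unlabeled acyclic digraphs. In
\emph{Combinatorial Mathematics V}, Lecture Notes in Math. 622, Springer,
1977.

\bibitem{SS22} D.~Schmid and A.~Sly. On the number and size of Markov
equivalence classes of random directed acyclic graphs. arXiv preprint, 2022.

\bibitem{St73} R.~P. Stanley. Acyclic orientations of graphs. \emph{Discrete
Math.} 5 (1973), 171--178.

\bibitem{Ste03} B.~Steinsky. Enumeration of labelled chain graphs and labelled
essential directed acyclic graphs. \emph{Discrete Math.} 270 (2003).

\bibitem{Ste13} B.~Steinsky. Enumeration of labelled essential graphs.
\emph{Ars Combin.} 111 (2013).

\bibitem{TH09} J.~Tian and R.~He. Computing posterior probabilities of
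structural features in Bayesian networks. \emph{Proc. UAI}, 2009.

\bibitem{VP90} T.~Verma and J.~Pearl. Equivalence and synthesis of causal
models. \emph{Proc. UAI}, 1990.

\bibitem{WBL21} M.~Wien\"obst, M.~Bannach and M.~Li\'skiewicz. Polynomial-time
algorithms for counting and sampling Markov equivalent DAGs. \emph{Proc.
AAAI}, 2021.

\end{thebibliography}

\appendix

\section{Counting the Classes That Satisfy a Query}\label{app:queries}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
Let $u^*$ be the vertex of type (d), if there is one. For a block $B$ of a
layer, write $N(B)=B\cup P_B$. This is the closed neighbourhood of each vertex
of $B$, and distinct blocks have distinct sets $N(B)$.

A vertex violates (a) when it is terminal. It violates (c) when it is terminal
with closed neighbourhood $P$. We apply inclusion--exclusion to these
violations, and then Theorem~\ref{thm:grammar}. The required number is the
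coefficient of $y^m$ in
\begin{equation}\label{eq:query}
  \sum_{S,\Lambda}(-1)^{\sigma(S)}\,y^{e(\Lambda)}\,a_{|V\setminus S|}(y).
\end{equation}
Here $S$ ranges over the sets that contain all vertices of types (b) and (d),
and $\sigma(S)$ is the number of its other vertices. The layer $\Lambda$ is on
$S$ over $V\setminus S$, and $e(\Lambda)$ is the number of edges it adds. Each
block must satisfy $|N(B)|\leqslant\Delta+1$, and also
\begin{itemize}
\item $N(B)=N_u$, if $B$ contains a vertex $u$ of type (b);
\item $N(B)=P$, if $B$ contains a vertex of type (c);
\item $I\subseteq N(B)\subseteq J$, if $B$ contains $u^*$.
\end{itemize}

We split~\eqref{eq:query} into $O(|V|)$ cases. First we decide whether $S$
contains a vertex of type (c), and call the case \emph{active} if it does. Let
$W_1,\dots,W_t$ be the distinct sets among the $N_u$ and, in an active case,
$P$. Next, if $u^*$ exists, we decide whether its block has $N(B)=W_i$, and
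for which $i$. If it does, we check that $I\subseteq W_i\subseteq J$ and treat
$u^*$ as a vertex of type (b). We discard the cases in which some $|W_i|$
exceeds $\Delta+1$.

In each case, $\Lambda$ has exactly one block $B_i$ with $N(B_i)=W_i$, for
each $i$. If a vertex of type (d) remains, it lies in a further block $B^*$.
All other blocks, which we call \emph{free}, consist of vertices of type (a).
Each vertex $u$ therefore has one of five roles.
\begin{enumerate}
\item It lies in $B_i$. This requires that $u$ belong to $W_i$ and to no other
$W_j$. It also requires that $u$ have type (a), or type (b) with $N_u=W_i$,
or, in an active case, type (c) with $P=W_i$.
\item It lies in $B^*$. This requires that $u$ belong to no $W_i$, and that it
be $u^*$ or have type (a).
\item It lies in a free block. This requires that $u$ belong to no $W_i$ and
have type (a).
\item It lies outside $S$ and in $P_{B^*}$. This requires type (a) or (c).
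\item It lies outside $S$ and does not have role 4. This requires type (a)
or (c).
\end{enumerate}
If $B^*$ is absent, roles 2 and 4 are forbidden. If it is present, the
vertices of $I$ must take one of these two roles, and the vertices outside $J$
must not. In an active case, some vertex of type (c) must take role~1.

Conversely, these rules ensure that $S\cap W_i=B_i\neq\emptyset$, so that
$W_i\setminus B_i$ is a valid parent set for $B_i$. An allowed assignment of
roles thus determines $S$ and all blocks that are not free, with their parent
sets. The free blocks form an arbitrary layer, subject only to the bound
$\Delta$, on the vertices of role~3.

Let $s$, $k$ and $p$ be the numbers of vertices of roles 2, 3 and 4, and let
$r=|V\setminus S|$. The assignment contributes $0$ to~\eqref{eq:query} if
$s+p>\Delta+1$. Otherwise it contributes
\[
  (-1)^{\sigma(S)}\,y^{\binom s2+sp}\,L_k(r)\,a_r(y)
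  \prod_{i=1}^t y^{\binom{|W_i|}2-\binom{|W_i|-|B_i|}2}.
\]

Each vertex is eligible for at most one $B_i$. We scan the vertices so that
those eligible for the same $B_i$ are consecutive. We keep the signed number
of partial assignments for each value of the following data:
\begin{itemize}
\item the counters $s,k,p,r$;
\item the size of the current block $B_i$;
\item the exponent of $y$ contributed by the completed blocks $B_i$;
\item whether a vertex of type (c) has taken role 1.
\end{itemize}
There are polynomially many such states, and the integers involved have
polynomially many bits. The polynomials $L_k(r)$ and $a_r(y)$ are provided by
Theorem~\ref{thm:refined}. So each case, and hence~\eqref{eq:query}, can be
evaluated in polynomial time.
\end{proof}

\end{document}
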